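\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Two Samples and Forward Shortcuts\\ for Negative Length Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quanrud and Tajkhorshid \cite{QT25} showed that real-weighted single-source shortest paths, in a graph with $m$ edges and $n$ vertices, can be computed in $O(mn^{.7193})$ randomized time, or $O((mn)^{.8620})$ when the graph is very sparse. Hair, Li, Li, and Zhang \cite{HLLZ26} later obtained $m^{1+o(1)}$ time.

We give a short, self-contained proof of the theorem of \cite{QT25}, by way of the stronger bound $O((m+n^{3/2})n^{\eps})$ for any fixed $\eps>0$. The main new step reweights the graph using two random samples of the negative edges. By symmetry alone, each vertex is then negatively reached from few negative edges in expectation, so that shortcuts can be found by forward Dijkstra searches. The proof needs no remote sets, negative sandwiches, bidirectional searches, or unfolding of shortcuts. Dijkstra's algorithm is its only black box.
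\end{abstract}

\section{Introduction}

In the single-source shortest paths problem we are given a directed graph $G=(V,E)$ with $n$ vertices, $m$ edges, lengths $\ell:E\to\mathbb{R}$, and a source $s$. We must return all distances from $s$ or exhibit a negative cycle. As usual we assume that $s$ reaches every vertex, so $m\ge n-1$.

Nearly linear time suffices when the lengths are nonnegative \cite{Dij59} or are polynomially bounded integers \cite{BNW22}. For arbitrary real lengths, the $O(mn)$ bound of Bellman and Ford \cite{Bel58,For56} stood until Fineman \cite{Fin24} obtained $\tO(mn^{8/9})$ randomized time. Huang, Jin, and Quanrud lowered this to $\tO(mn^{4/5})$ \cite{HJQ25} and then to $\tO(mn^{3/4}+m^{4/5}n)$ \cite{HJQ26}. Building on these three papers, Quanrud and Tajkhorshid proved the following.

\begin{theorem}[\cite{QT25}]\label{thm:qt}
Let $m_0=n^{(33-7\sqrt{17})/4}\approx n^{1.03456}$. With high probability, real-weighted single-source shortest paths can be solved in $\tO(mn^{(7-\sqrt{17})/4})$ time if $m\ge m_0$, and in $\tO((mn)^{(66-2\sqrt{17})/67})$ time if $m\le m_0$.
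\end{theorem}

The two exponents are about $0.7192$ and $0.8620$. An appendix of \cite{QT25} improves them to $0.69562$ and $0.85$, with the threshold at $m=n^{1.0274}$. We give a simple proof of a bound that implies all of these.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, real-weighted single-source shortest paths can be solved by a Las Vegas algorithm that runs in $O((m+n^{3/2})n^{\eps})$ time with high probability. The algorithm only adds, subtracts, and compares lengths.
\end{theorem}

For $\eps=0.1$ the running time is $O(mn^{0.6})$, and $mn^{0.6}\le(mn)^{0.84}$ whenever $m\le n^{3/2}$. Hence Theorem~\ref{thm:main} gives both cases of Theorem~\ref{thm:qt} and both improved bounds.

\paragraph{Related work and earlier proofs.}
Every algorithm in \cite{QT25} repeatedly extracts a ``remote'' set of negative edges and neutralizes it. The extraction is imported from \cite{Fin24,HJQ25,HJQ26} and rests on betweenness reduction, proper hop distances, and negative sandwiches. The neutralization uses layered sparsification and, in the original proof of Theorem~\ref{thm:qt}, bootstrapped hop reducers. The shortest route to Theorem~\ref{thm:qt} in that paper is the $\tO(mn^{1/\sqrt2})$ algorithm of its appendix. It avoids bootstrapping but still needs the extraction and the sparsification.

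A second approach, due to Li, Li, Rao, and Zhang \cite{LLRZ25}, adds shortcuts in $O(\log n)$ rounds, using balanced forward and backward searches. It takes $\tO(n^{2.5})$ time, later improved to $n^{2+o(1)}$ \cite{LLZ26,KS26}. These bounds do not cover sparse graphs. The $m^{1+o(1)}$ algorithm of \cite{HLLZ26} does, and it is the work closest to ours. It bounds the total size of the searches through hyperplane arrangements, random partitions, and a multiscale charging argument. It bounds the number of shortcuts by unfolding them into original edges, which requires auxiliary edges and invariants that are carried through the recursion.

We keep the rounds of \cite{LLRZ25} and their recursive form of Fineman's betweenness reduction, which we reprove as Lemma~\ref{lem:layers}. In place of the search-size analysis of \cite{HLLZ26} we use a second random sample (Lemma~\ref{lem:overlap}), and this also removes the backward searches. In place of unfolding we split vertices of large out-degree. Auxiliary vertices were used earlier to compress neighborhoods in \cite{LLZ26,KS26}; the accounting is easier here because our shortcuts go in only one direction. Appendix~\ref{app}, which is not needed for the theorems above, shows that a finer split gives $O(mn^{\eps})$ time.

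\section{High-level overview}

Call the negative edges \emph{hops}. The \emph{ball} of a hop is the set of vertices reached at negative total length by taking that hop and then only nonnegative edges. Suppose we add shortcuts from the tail of each hop to all out-neighbors of its ball. A walk that takes a hop and later takes another either meets the second hop inside the ball of the first, or leaves that ball beforehand. In the first case one shortcut replaces two hops. In the second a nonnegative shortcut replaces one hop. So the number of hops is halved, and after $O(\log n)$ rounds Dijkstra's algorithm can finish.

This is efficient only if the balls overlap little. We draw two random samples of hops, each a factor $r$ smaller than the whole set, where $r$ is a small power of $n$. Each sample gives a potential by a recursive call. After reweighting by the first, the shortest paths that define the second use only $O(\log n)$ hops. Thus only $O(\log n)$ members of the second sample affect the potential of a given vertex $v$. By symmetry, one more random hop is unlikely to affect it. But every hop whose ball contains $v$ would affect it, so $v$ lies in $O(r\log n)$ balls in expectation. The two symmetry arguments here are classical: double sampling \cite{VC71} and backwards analysis \cite{Sei93,GW01}.

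A small ball can still have many out-neighbors. We therefore let each vertex keep its $\sqrt n$ shortest out-edges and move the others behind a new vertex. A ball that contains the new vertex already has $\sqrt n$ vertices, so every ball needs only about $\sqrt n$ shortcuts per member. A round then adds $\tO(rn^{3/2})$ edges, however many were there before.

\section{Preliminaries}

Graphs are assumed to have no negative cycle; the proof of Theorem~\ref{thm:main} removes this assumption at the end. Among parallel edges we keep only one of minimum length. We write $\deg u$ for the out-degree of $u$. The notation $\tO$ hides polylogarithmic factors in $n$, and ``with high probability'' means with probability $1-n^{-C}$ for any desired constant $C$.

\paragraph{Distances and vertex potentials.}
Let $d(s,t)$ be the minimum length of a walk from $s$ to $t$. Reweighting by a potential $\varphi:V\to\mathbb{R}$ gives the lengths $\ell_\varphi(u,v)=\ell(u,v)+\varphi(u)-\varphi(v)$. It adds $\varphi(s)-\varphi(t)$ to every $(s,t)$-walk, so it preserves shortest walks and the lengths of cycles. \emph{Johnson's potential} \cite{Joh77} is $\varphi(v)=\min_u d(u,v)$. By the triangle inequality it makes every edge nonnegative. It is found by one single-source computation, from a new source with a length-$0$ edge to every vertex.

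\paragraph{Hops and hop distances.}
A \emph{negative vertex} is the tail of a negative edge. Each round of the algorithm labels the negative edges as \emph{hops} and the other edges as \emph{ordinary}. The labels last for the round, even if reweighting makes a hop nonnegative. A potential is \emph{valid} if it keeps all ordinary edges nonnegative. For a set $R$ of hops, $G_R$ is the graph on $V$ consisting of the ordinary edges and $R$.

Let $d^h(s,t)$ be the minimum length of an $(s,t)$-walk with at most $h$ hops. To compute $d^1(s,\cdot)$, run Dijkstra's algorithm on the ordinary edges, relax all hops once simultaneously, and run Dijkstra's algorithm again from the resulting labels. For a hop $e=(x,y)$, define
\[
\delta_e(v)=\ell(e)+d^0(y,v)
\qquad\text{and}\qquad
B(e)=\{v:\delta_e(v)<0\}.
\]
We call $B(e)$ the \emph{ball} of $e$.

\paragraph{Bundling.}
The following operation is the standard preprocessing step of \cite{Fin24,LLRZ25}. Let $A$ be a nonempty set of edges leaving $u$, and let $a$ be their minimum length. To \emph{bundle} $A$, add a new vertex $u'$ and an edge $(u,u')$ of length $a$, and replace each $(u,v)\in A$ by an edge $(u',v)$ of length $\ell(u,v)-a\ge0$. Walks between the existing vertices keep both their length and their number of negative edges.

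\section{Reweighting with two samples}

In this section $G=(V,E)$ has a nonempty set $F$ of hops, and $h=\lceil 3\log_2|V|\rceil$. For $s,t\in V$ and a hop $e$ with tail $x$, let
\[
\lambda_{s,t}(e)=d^h(s,x)+d^h(x,t),
\]
measured before any reweighting. The first lemma is the construction of \cite[Lemma 11]{LLRZ25}.

\begin{lemma}\label{lem:layers}
Each $S\subseteq F$ determines a valid potential $\varphi$ with
\[
\varphi(t)-\varphi(s)\le\lambda_{s,t}(e)\qquad\text{for all } s,t\in V \text{ and } e\in S.
\]
It can be read off from Johnson's potential of a graph with $O(h|V|)$ vertices, $O(h(|V|+|E|))$ edges, at most $|S|$ negative vertices, and no negative cycle.
\end{lemma}

\begin{proof}
Let $M=\max_{e\in F}|\ell(e)|$. Form $H$ from copies $0,1,\dots,2h$ of $G_\emptyset$, writing $v_i$ for the copy of $v$ in layer $i$. For $1\le i\le 2h$, add an edge $(v_{i-1},v_i)$ of length $M$ for every vertex $v$, and an edge $(x_{i-1},y_i)$ of length $\ell(x,y)+M$ for every hop $(x,y)$. For every tail $x$ of a hop in $S$, add an edge $(x_{2h},x_0)$ of length $-2hM$. Only these last edges are negative.

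The multiples of $M$ cancel along any walk that starts and ends in the same layer. Such a walk therefore projects to a walk of equal length in $G$, so $H$ has no negative cycle. Let $\varphi(v)$ be Johnson's potential of $H$ at $v_h$. It is valid because layer $h$ contains every ordinary edge.

Let $e\in S$ have tail $x$. An $(s,x)$-walk with at most $h$ hops lifts to a walk from $s_h$ to $x_{2h}$, and an $(x,t)$-walk with at most $h$ hops lifts to one from $x_0$ to $t_h$. Joining them by $(x_{2h},x_0)$ gives $\varphi(t)-\varphi(s)\le d_H(s_h,t_h)\le\lambda_{s,t}(e)$.
\end{proof}

For an integer $q\ge1$, the procedure \textsc{Reweight}$(q)$ does the following.
\begin{enumerate}
\item[(a)] Draw hops $f_1,\dots,f_q$ and $e_1,\dots,e_{q-1}$ from $F$, independently and uniformly.
\item[(b)] Let $\varphi$ be the potential of Lemma~\ref{lem:layers} for $S=\{f_1,\dots,f_q\}$.
\item[(c)] Let $\psi$ be Johnson's potential of $G_{\{e_1,\dots,e_{q-1}\}}$ under the lengths $\ell_\varphi$.
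\item[(d)] Reweight $G$ by $\varphi+\psi$.
\end{enumerate}
Steps (b) and (c) each need Johnson's potential of a graph with at most $q$ negative vertices. The potential $\varphi+\psi$ is valid because the graph in (c) contains every ordinary edge.

\begin{lemma}\label{lem:overlap}
After \textsc{Reweight}$(q)$, each vertex lies in at most $h|F|/q$ balls in expectation.
\end{lemma}

\begin{proof}
Fix a vertex $v$. For the analysis, draw one more independent uniform hop $e_q$, and let $R=\{e_1,\dots,e_q\}$. Among the walks in $G_R$ that end at $v$ and have minimum $\ell_\varphi$-length, let $P$ have the fewest edges. Then $P$ is a simple path. Every nonempty prefix of $P$ has negative $\ell_\varphi$-length, since otherwise we could delete that prefix.

\emph{The path $P$ has at most $h$ hops in expectation.} Suppose $P$ has at least $h$ hops. Let $Q$ be the prefix that ends with the $h$th hop, and let it run from $s$ to $t$. Since $\ell_\varphi(Q)<0$, each of the $h$ distinct hops $e$ on $Q$ satisfies
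\[
\lambda_{s,t}(e)\le\ell(Q)<\varphi(t)-\varphi(s)\le\min_j\lambda_{s,t}(f_j).
\]
So if we sort all $2q$ draws by $\lambda_{s,t}$, breaking ties at random, the first $h$ all come from $e_1,\dots,e_q$.

For a fixed pair $s,t$, the function $\lambda_{s,t}$ does not depend on the draws, so the sorted order is a uniformly random permutation of them. The event above is impossible if $h>q$, and otherwise has probability $\prod_{i=0}^{h-1}\frac{q-i}{2q-i}\le2^{-h}$. By a union bound over $s$ and $t$, the path $P$ has $h$ or more hops with probability at most $|V|^22^{-h}\le1/|V|$. It never has more than $|V|$ hops, so the expected number is at most $(h-1)+1=h$.

\emph{The last draw rarely matters.} Call an index $i\in\{1,\dots,q\}$ \emph{pivotal} if omitting the $i$th draw from $e_1,\dots,e_q$ increases the minimum $\ell_\varphi$-length of a walk in $G_R$ ending at $v$. If $i$ is pivotal, then $e_i$ lies on $P$ and differs from every other $e_j$. Hence at most $h$ indices are pivotal in expectation. The potential $\varphi$ depends only on $f_1,\dots,f_q$, so all indices are equally likely to be pivotal. In particular, $q$ is pivotal with probability at most $h/q$.

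Now write $e_q=(x,y)$ and suppose that $v\in B(e_q)$ under the lengths $\ell_{\varphi+\psi}$. With $d^0_\varphi$ denoting $d^0$ under $\ell_\varphi$, this says that
\[
\psi(x)+\ell_\varphi(e_q)+d^0_\varphi(y,v)<\psi(v).
\]
The left side is the $\ell_\varphi$-length of a walk in $G_R$ ending at $v$. The right side is the minimum such length when the $q$th draw is omitted. So $q$ is pivotal. Since $e_q$ is uniform on $F$ and independent of $\varphi+\psi$, the expected number of balls containing $v$ is $|F|\cdot\Pr[v\in B(e_q)]\le h|F|/q$.
\end{proof}

\section{Forward shortcuts}

Let $q,\beta\ge1$ be integers. A vertex is \emph{heavy} if it has more than $\beta+1$ ordinary out-edges. A \emph{round} does nothing if there is no negative edge, and otherwise has four steps.
\begin{enumerate}
\item \emph{Bundle.} At each negative vertex, bundle the negative out-edges. Label the resulting negative edges as hops. They have distinct tails.
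\item \emph{Reweight.} Run \textsc{Reweight}$(q)$.
\item \emph{Split.} At each vertex that is heavy when this step begins, bundle all ordinary out-edges except the $\beta$ shortest. The new edges are nonnegative and count as ordinary.
\item \emph{Shortcut.} Compute all balls in the graph produced by step 3. For every hop $e=(x,y)$ and every edge $(u,v)$ of that graph with $u\in B(e)$, add an edge $(x,v)$ of length $\delta_e(u)+\ell(u,v)$. Here $(u,v)$ may be ordinary or a hop. Among parallel edges, keep only a shortest one.
\end{enumerate}

\begin{lemma}\label{lem:halve}
A round creates no negative cycle and no new negative vertex, and it preserves distances up to the reweighting in step 2. If some shortest $(s,t)$-walk has at most $\eta$ negative edges before the round, then one has at most $\lceil\eta/2\rceil$ afterwards.
\end{lemma}

\begin{proof}
Each shortcut has the length of an existing walk between its endpoints, and it starts at the tail of a hop. Ordinary edges stay nonnegative. This proves the first sentence.

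After step 3, some shortest $(s,t)$-walk has at most $\eta$ hops. We show by induction on $j$ that, using shortcuts, any walk with $j$ hops can be replaced by one that has the same endpoints, is no longer, and has at most $\lceil j/2\rceil$ negative edges. This is clear for $j\le1$.

Let $j\ge2$ and let $e=(x,y)$ be the first hop. If $\ell(e)\ge0$, apply induction to the part of the walk after $e$. Otherwise $y\in B(e)$. Let $(u,v)$ be the first edge after $e$ that is a hop or has $v\notin B(e)$. Then $u\in B(e)$, so we may replace the subwalk from $x$ to $v$ by the shortcut of length $\delta_e(u)+\ell(u,v)$, which is no longer.
\begin{itemize}
\item If $(u,v)$ is a hop, the shortcut contributes at most one negative edge, and $j-2$ hops remain.
\item If $(u,v)$ is ordinary, the shortcut has length at least $\delta_e(v)\ge0$, and $j-1$ hops remain.
\end{itemize}
In both cases induction on the rest of the walk gives the claim. Finally, a shortest walk uses only edges of minimum length among their parallel copies, so discarding the other copies does not affect the conclusion.
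\end{proof}

\begin{lemma}\label{lem:cost}
Suppose a round starts with $n'$ vertices, $m'$ edges, and at most $rq$ negative vertices, where $r\ge1$. In expectation it adds $O(rn'(\beta+n'/\beta)\log n')$ edges. Apart from the two computations of Johnson's potential, it takes $O(r(m'+n')\log^2n')$ expected time.
\end{lemma}

\begin{proof}
Steps 1--3 add at most $3n'$ vertices and $3n'$ edges. Apart from Johnson's potentials they take $O((m'+n')\log n')$ time. Call the vertices present after step 1 \emph{old}. Step 3 does not change $\delta_e$ on old vertices, so by Lemma~\ref{lem:overlap} each old vertex lies in $O(r\log n')$ balls in expectation.

Let $b(e)$ be the number of old vertices in $B(e)$. After step 3 an old vertex has at most $\beta+2$ out-edges. So if $B(e)$ contains only old vertices, then $e$ contributes at most $(\beta+2)b(e)$ shortcuts.

Suppose instead that $B(e)$ contains the vertex $u'$ split from an old vertex $u$. The only edge into $u'$ is $(u,u')$, so $\delta_e(u)+\ell(u,u')<0$. Each of the $\beta$ edges kept at $u$ is no longer than $(u,u')$. Their heads are therefore $\beta$ distinct old vertices in $B(e)$, and $b(e)\ge\beta$. At most one shortcut from the tail of $e$ to each vertex survives, so $e$ contributes at most $4n'\le(4n'/\beta)b(e)$ shortcuts. Since $\sum_e b(e)$ has expectation $O(rn'\log n')$, the bound on the edges follows.

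We compute $B(e)$ by Dijkstra's algorithm on the ordinary edges, starting at the head of $e$ with label $\ell(e)$ and stopping when the least label is nonnegative. The search and the shortcuts cost $O(\log n')$ time per vertex of $B(e)$ and per edge leaving such a vertex. If $u'\in B(e)$ then $u\in B(e)$, so we charge the work at $u'$ to $u$. An old vertex $u$ then pays $O((1+\deg u)\log n')$ for each ball containing it. Here $\deg u$ is its degree after step 1, which is fixed before the samples are drawn. Taking expectations and summing over $u$ gives the time bound.
\end{proof}

\section{Putting the pieces together}

Fix an integer constant $c\ge1$, and let the original input have $n\ge2$ vertices and $m$ edges. Every recursive call uses the same two parameters
\[
r=\lceil n^{1/c}\rceil\qquad\text{and}\qquad\beta=\lceil\sqrt n\rceil.
\]
Given a source $s$ and a graph with $k$ negative vertices, the algorithm is as follows.
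\begin{quote}
If $k\ge2$, run $\lceil\log_2k\rceil$ rounds with $q=\lceil k/r\rceil$, computing Johnson's potentials recursively. Then compute $d^1(s,\cdot)$, with the current negative edges as hops, and undo the reweightings.
\end{quote}

\begin{lemma}\label{lem:time}
On a graph with no negative cycle, the algorithm returns the distances from $s$ in $\tO(rm+r^2n^{3/2})$ expected time.
\end{lemma}

\begin{proof}
If $2\le k\le r^j$ then $q\le r^{j-1}$, so the recursion has depth at most $c$. Each call makes $O(\log n)$ recursive calls, so there are $\tO(1)$ calls and rounds in total.

A simple shortest path initially has at most $k$ negative edges. By Lemma~\ref{lem:halve}, after the last round each input vertex reachable from $s$ has a shortest walk with at most one. So each call is correct, by induction on $k$.

\emph{Vertices.} Consider a call whose input has $n_0\ge k$ vertices. Step 3 does not increase the number of heavy vertices, because it creates one vertex for each vertex that stops being heavy. The only other vertices that can become heavy in a round are those created in step 1 and the tails of hops, at most $2k$ in all. So during the first $i$ rounds there are never more than $n_0+2ki$ heavy vertices. Each round therefore creates $O(n_0\log n)$ vertices, and the graph always has $O(n_0\log^2n)$ vertices. Passing to a recursive call multiplies this by $O(h)$. Since the depth is constant, every graph in the execution has $\tO(n)$ vertices, whatever the random choices.

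\emph{Edges and time.} By Lemma~\ref{lem:cost}, conditioned on the past, each round adds $\tO(rn^{3/2})$ edges in expectation. A graph with $m'$ edges passes $\tO(m'+n)$ edges to a recursive call. By induction on the depth, every graph has $\tO(m+rn^{3/2})$ edges in expectation. By Lemma~\ref{lem:cost} again, each round takes $\tO(r(m+rn^{3/2}))$ expected time outside its recursive calls. This also bounds the computation of $d^1$ that ends each call. Summing over the $\tO(1)$ rounds and calls completes the proof.
\end{proof}

It remains to obtain a high-probability bound and to handle negative cycles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c>2/\eps$. Let $T=\tO(rm+r^2n^{3/2})$ be the bound of Lemma~\ref{lem:time} on the expected time to compute Johnson's potential of a subgraph of $G$ with no negative cycle. To \emph{test} an arbitrary subgraph, make $O(\log n)$ independent attempts at this computation, abandoning an attempt if it fails or exceeds $2T$ steps. Accept if some attempt returns a potential that makes every edge of the subgraph nonnegative. A subgraph with a negative cycle is never accepted. Any other subgraph is accepted with high probability, by Markov's inequality.

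If $G$ is accepted, run Dijkstra's algorithm in the reweighted graph. Otherwise, order the negative edges, and let $G^{(j)}$ consist of the nonnegative edges and the first $j$ negative edges. Accept $G^{(0)}$ with the zero potential. Binary search, using $O(\log n)$ tests, finds $j$ such that $G^{(j-1)}$ is accepted and $G^{(j)}$ is not.

With high probability $G^{(j)}$ has a negative cycle, which must use the $j$th negative edge $(x,y)$. Use Dijkstra's algorithm and the accepted potential to find a shortest $(y,x)$-path in $G^{(j-1)}$. Together with $(x,y)$ it forms a negative cycle. If no negative cycle is found in this way, start over. The output is always correct, and with high probability the total time is $O(T\log^2n)=O((m+n^{3/2})n^{\eps})$.
\end{proof}

\appendix
\section{Finer splitting and an improved running time}\label{app}

The term $n^{3/2}$ comes from splitting at a single threshold. Changing only step 3 removes it. The resulting bound also follows from \cite{HLLZ26}.

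\begin{theorem}
The running time in Theorem~\ref{thm:main} can be improved to $O(mn^{\eps})$.
\end{theorem}

\begin{proof}
Fix an integer $c\ge2$ with $c>4/\eps$, and assume that $n$ is large in terms of $c$. Let $r=\lceil n^{1/c^2}\rceil$, so the recursion has depth at most $c^2$.

In step 3, replace each old vertex $u$ by a chain $u=u_1,u_2,\dots$ as follows. If $u_j$ has more than $r^j$ ordinary out-edges, bundle all but the $r^j-1$ shortest, call the new vertex $u_{j+1}$, and continue; otherwise stop. Lemma~\ref{lem:halve} and the time bound of Lemma~\ref{lem:cost} hold with the same proofs, so we need only bound the sizes of the graphs.

\emph{Vertices.} The \emph{founders} of a call are the vertices of its input and, at the end of each round, the tails of that round's hops, counted anew each time. When edges at $u$ are bundled, both $u$ and the new vertex descend from the latest founder of $u$. No descendant has larger out-degree than its founder had. A founder is divided at most once by step 1, and after that its descendants are divided only by step 3.

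If $u$ has at most $r^j$ ordinary out-edges, its chain has at most $j$ vertices, and $u_i$ is left with at most $r^i$ ordinary out-edges. So the chain indices along a line of descent never increase. Counting such sequences, a founder of out-degree at most $r^j$ has at most $2(t+1)^j$ descendants after $t$ rounds.

As long as all graphs have at most $n^2$ vertices we may take $j=2c^2$, so each founder has $\tO(1)$ descendants. A call with $n_0$ input vertices has $O(n_0\log n)$ founders. By induction over the execution, all graphs have $\tO(n)\le n^2$ vertices.

\emph{Edges.} Let $\theta=1-1/c$. Give each vertex the weight $w(u)=(1+\deg u)^\theta$, and let $\Phi$ be the total weight. In a given round, let $b(e)$ be the number of old vertices in $B(e)$, let $W(e)$ be their total weight after step 1, and let $\sigma(e)$ be the number of shortcuts contributed by $e$.

If $u_{j+1}\in B(e)$ then $b(e)\ge r^j-1$, as in Lemma~\ref{lem:cost}. Hence the part of the chain of $u$ inside $B(e)$ has total out-degree
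\[
O(\min\{\deg u,\ rb(e)\})\le O\bigl(w(u)\,(rb(e))^{1/c}\bigr).
\]
Summing over the old vertices of the ball gives $\sigma(e)=O(W(e)(rb(e))^{1/c})$. By the weighted AM--GM inequality,
\[
\sigma(e)^\theta
=O\bigl(W(e)^\theta(rb(e))^{1/c}\bigr)
=O\bigl(W(e)/r^2+r^{2c-1}b(e)\bigr).
\]
The tail of $e$ ends the round with out-degree at most $r+1+\sigma(e)$. By Lemma~\ref{lem:overlap}, the new founders therefore have expected total weight $\tO(\Phi/r+r^{2c}n)$, with $\Phi$ measured after step 1.

Let $\Phi_0$ be the weight of the call's input, and let $X$ be the largest expected value of $\Phi$ after any step of the call. Each founder has $\tO(1)$ descendants, none of greater weight, so
\[
X\le\tO(\Phi_0+X/r+r^{2c}n).
\]
Since $r$ exceeds twice the hidden polylogarithmic factor, $X=\tO(\Phi_0+r^{2c}n)$. Passing to a recursive call multiplies $\Phi$ by $O(\log n)$, and initially $\Phi\le m+n$. Thus every graph has expected weight $\tO(m+r^{2c}n)$.

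Degrees are $\tO(n)$, so a graph of weight $\Phi$ has $\tO(n^{1/c}\Phi)$ edges. The expected running time is therefore $\tO(rn^{1/c}(m+r^{2c}n))=\tO(mn^{4/c})$. The high-probability bound and negative cycles are handled as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
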